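\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Realising Categories with Duals in\\ Transversal Homotopy Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bPsi}{\overline{\Psi}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}
\maketitle

\section{Introduction}

Transversal homotopy theory, proposed by Baez and Dolan and developed by Woolf \cite{W}, attaches categories $\Psi_{n,n+1}(X)$ to a based Whitney stratified manifold $X$. Objects and morphisms are maps from cubes of dimensions $n$ and $n+1$ which are transversal to the strata, the latter taken up to homotopy through such maps. Woolf's structure theorem \cite[Theorem 4.3]{W} says that these dagger categories are rigid monoidal for $n\geq1$, ribbon for $n\geq2$ and symmetric for $n\geq3$. He observes that the converse fails, and expects that repairing it would take much more general geometric objects.

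We show that Whitney stratified manifolds are enough. What has to change is the treatment of strata of codimension greater than $n+1$. We allow a map to meet them, provided that it is transversal there to the limits of the tangent planes of the other strata. The resulting categories $\bPsi_{n,n+1}(X)$ include all of Woolf's, and for them the structure theorem holds together with its converse (Theorem \ref{main}):
\begin{quote}
Up to equivalence, the categories $\bPsi_{n,n+1}(X)$ are exactly the countable $n$-tuply monoidal categories with duals.
\end{quote}
For instance every countable ribbon dagger category comes from a Whitney stratified open subset of $\R^{12}$. Every structure-preserving functor is realised too, and there is a corresponding theorem for higher categories of any finite dimension.

The mechanism is visible in the plane. Let two curves merge tangentially into a third, like railway lines at a switch. A path which crosses the first two can be slid over the switch so that it crosses only the third. In \cite{W} this homotopy is forbidden, because the path must avoid the point stratum. However the path stays transversal to the common tangent line, so for us it is allowed, and the switch imposes a relation $ab=c$. In general, to impose a relation between two diagrams we shrink one into a cusp and let the other grow out on the far side. The cusp is sharp enough to force any homotopy which passes through it to sweep across the whole diagram, so no unintended relations appear.

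The classical model for such a result is the realisation of groups, and of $2$-groups \cite{MW50}, by cell complexes. With duals in place of inverses, earlier work goes from geometry to algebra or treats particular examples. Spheres give framed tangles \cite{W}, and categories of tangles have universal properties \cite{Sh,AF}. Smyth \cite{Sm} describes the transversal homotopy monoids of complex projective spaces. Smyth and Woolf \cite{SW} extend $\Psi$ to all dimensions, with values in their Whitney categories. We know of no earlier general realisation theorem. We borrow two further ideas: the description of higher categories with duals by fields and local relations, due to Morrison and Walker \cite{MW}, and the normal form for maps to a cell complex of Buoncristiano, Rourke and Sanderson \cite[Chapter VII]{BRS}.

Here is an outline. The definitions are in \S\ref{prelim}. In \S\ref{cats} we extend the structure theorem, add pivotality to it, and correct its assertion about the balancing. We also explain why the definition of $\Psi$ must be changed if the converse is to hold. In \S\ref{attach} we attach conical and cuspidal strata to a stratified manifold and compute the effect of the cusps. In \S\ref{fields} we use them to realise any countable system of fields, and in \S\ref{converse} we deduce the converse of the structure theorem. Appendix \ref{diagrams} adapts the standard calculus of string diagrams to our needs.

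Two limitations should be stated. For the unmodified categories $\Psi_{n,n+1}(X)$ we show that every countable category with duals is a quotient of one, but we do not characterise them intrinsically. For higher categories we take systems of fields as the definition, and do not compare it with other models.

\section{Preliminaries}\label{prelim}

\subsection{Weak transversality}

Manifolds are smooth, Hausdorff and second countable. Maps are smooth, and \emph{homotopies are constant outside a compact subset of the source}. A \emph{Whitney stratified manifold} is a manifold with a locally finite partition into connected, locally closed submanifolds satisfying Whitney's condition B. The frontier condition is then automatic \cite[II.5.7]{GWPL}. So is condition A \cite[Proposition 2.4]{Ma}, which says that the union of the conormal bundles of the strata is closed. A map is \emph{transversal} if it is transversal to every stratum of its target.

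Fix $m\geq1$, the dimension of the top morphisms. Let $X_{\leq m}$ be the open set formed by the strata of codimension at most $m$, and let $\Lambda(X)$ be the closure in $T^*X-0$ of the set of non-zero conormal covectors of these strata. We call $f:M\to X$ \emph{weakly transversal} if
$$
\xi\circ df_q\neq0\qquad\text{for all }q\in M\text{ and }\xi\in\Lambda(X)_{f(q)}.
$$
Equivalently, $f$ is transversal to every limit of tangent planes of strata of codimension at most $m$. In the language of \cite[\S5.4]{KS}, it is non-characteristic for $\Lambda(X)$.

The condition is local and is preserved by pre-composition with submersions. On compact sets it is $C^1$-open, because $\Lambda(X)$ is closed. By condition A transversal maps are weakly transversal, so weakly transversal maps are dense. If $\dim M\leq m$ then $f$ is transversal precisely when it is weakly transversal and has image in $X_{\leq m}$.

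\subsection{Categories with duals}

The terminology is that of \cite{BD} and \cite[\S6]{W}; see \cite{Se,TV} for the constituent notions. An \emph{$n$-tuply monoidal category with duals} is a dagger category with the following structure.
\begin{enumerate}
\item If $n\geq1$ it is monoidal, $\otimes$ commutes with $\dagger$, and the associators and unitors are unitary. Each object $a$ has a chosen dual, with $\ev:a^\vee\otimes a\to1$ and $\coev:1\to a\otimes a^\vee$. Then $\coev^\dagger$ and $\ev^\dagger$ make $a^\vee$ a dual on the other side. We require the category to be \emph{pivotal}: the two dual functors agree as monoidal functors.
\item If $n\geq2$ it also has a unitary braiding and is \emph{ribbon}: the left and right curls agree. Their common value is the balancing $\theta$.
\item If $n\geq3$ the braiding is symmetric.
\end{enumerate}
Functors preserve $\dagger$. For $n\geq1$ they are pivotal and monoidal with unitary constraints, and for $n\geq2$ they are braided. An \emph{equivalence} is such a functor which is fully faithful and surjective up to unitary isomorphism, and categories are \emph{equivalent} if they are joined by a chain of these. A category is \emph{countable} if it has countable morphism sets and countably many unitary isomorphism classes.

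\subsection{Systems of fields}\label{sof}

We use a smooth version of the fields and local relations of \cite[\S2]{MW}. Let $\F$ be a sheaf of sets on the category of manifolds of dimension at most $m$ and submersions. Its sections are called \emph{fields}. A \emph{homotopy} of fields on $M$ is a family $(\phi_\sigma)_{\sigma\in[0,1]}$, constant outside a compact set, which locally on $M\times[0,1]$ is the pullback of a single field along a smooth family of submersions. Compactly supported isotopies give examples. We call $\F$ a \emph{system of fields} of dimension $m$ when each $\F(M)$ is given an equivalence relation $\sim$ such that
\begin{description}
\item[(F1)] homotopic fields are equivalent, and equivalent fields agree outside a compact set;
\item[(F2)] if $e:U\to M$ is an open embedding, $\phi$ and $\phi'$ agree outside a compact subset of $e(U)$, and $e^*\phi\sim e^*\phi'$, then $\phi\sim\phi'$.
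\end{description}
A field on $\R^k$ has \emph{boundary} $\beta\in\F(S^{k-1})$ if outside a compact set it is the pullback of $\beta$ along $z\mapsto z/|z|$. This is no condition when $k=0$. Write $\F[\beta]$ for the set of equivalence classes of fields with boundary $\beta$. The system is \emph{countable} if all of these sets, for $0\leq k\leq m$, are countable.

One thinks of $\F$ as an $m$-category with duals, whose $k$-morphisms are the fields on $\R^k$ which have a boundary. The relation $\sim$ is equality of morphisms in dimension $m$ and unitary equivalence below it. We say that $\F$ is \emph{$n$-tuply monoidal} if $\F(M)$ is a single point whenever $\dim M<n$.

Suppose that equivalent fields on $\R^k$ are pulled back from their boundary outside a compact subset of an open ball $B$ about $0$. A suitable radial diffeomorphism $\R^k\to B$ identifies them with their restrictions to $B$. So by (F2) either restriction may be replaced by the other inside any larger field.

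The basic example is the sheaf $\T_X$ of weakly transversal maps to $X$, where $\sim$ is homotopy through such maps. It is countable. Indeed the maps which are pulled back from a given boundary outside a given ball form a separable metrisable space in the $C^1$ topology, and geodesic homotopies show that the classes are open in it.

\section{Transversal homotopy categories}\label{cats}

Let $m=n+1$ and $I=[-1,1]$, and write points of $\R^m$ as $(x',s)$ with $x'=(x_1,\ldots,x_n)$. Let $\F$ be a system of fields. If $n\geq1$ choose a field $\star$ on the point, and use the same symbol for its pullbacks.

The objects of $\Psi_{n,n+1}(\F)$ are the fields on $\R^n$ which equal $\star$ outside a compact subset of the interior of $I^n$. A morphism $a\to b$ is a class of fields on $\R^m$ which, outside a compact set, are pulled back from $a$ on $s\leq0$ and from $b$ on $s\geq0$. After an isotopy the compact set lies in the interior of $I^m$. Composition stacks cubes, and $\dagger$ is the reflection $s\mapsto-s$. Operations of this kind are well defined on classes by the argument of \S\ref{sof}, with a cube in place of the ball.

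For $X$ with a basepoint $\star$ in an open stratum we define
$$
\bPsi_{n,n+1}(X)=\Psi_{n,n+1}(\T_X).
$$
Up to rescaling the source, Woolf's category is
$$
\Psi_{n,n+1}(X)=\bPsi_{n,n+1}(X_{\leq m}).
$$
By general position the functor $\Psi_{n,n+1}(X)\to\bPsi_{n,n+1}(X)$ is full, and every object of the target is homotopic to one in the image.

Choose a smooth $\ell:\R\to(0,\infty)$ with $\ell(s)=|s|$ for $|s|\geq1$. Pulling back along the diffeomorphism $(x',s)\mapsto(x'/\ell(s),s)$ gives a bijection
\begin{equation}\label{hom}
\mathrm{Hom}(a,b)\cong\F[\beta_{a,b}].
\end{equation}
Here $\beta_{a,b}$ is the pullback along $x'/|s|$ of $a$ on the lower hemisphere of $S^n$ and of $b$ on the upper one, and is $\star$ near the equator.

\begin{theorem}\label{structure}
For any system of fields of dimension $n+1$, $\Psi_{n,n+1}(\F)$ is an $n$-tuply monoidal category with duals. In $\bPsi_{n,n+1}(X)$ homotopic objects are unitarily isomorphic, and this category is countable.
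\end{theorem}
\begin{proof}
The operations and the method are those of \cite[Theorem 4.3]{W}. An \emph{arrangement} in $I^m$ consists of finitely many embedded cubes $I^m$ labelled by morphisms, and embedded tubes $I^n\times J$ labelled by objects, where $J$ is a compact $1$-manifold. They are disjoint, except that tubes end on the top and bottom faces of the cubes or of $I^m$, with matching labels. Pulling back the labels and extending by $\star$ gives a field. Isotopic arrangements give homotopic fields. By uniqueness of tubular neighbourhoods, only the normally framed cores of the tubes matter.

Define $\otimes$ by juxtaposition in the $x_1$-direction. An isotopy of disjoint little $n$-cubes in $I^n$ traces out an arrangement of tubes. The resulting morphism is unitary, since its reflection is the trace of the reversed isotopy. It is natural, since a cube can be slid along a tube. Motions in the $x_1$-direction give the associators and unitors, and for $n\geq2$ exchanging two cubes in the $(x_1,x_2)$-plane gives the braiding. The two sides of each pentagon, triangle and hexagon are traces of homotopic isotopies. For $n\geq3$ the double braiding is trivial, because the space of ordered pairs of distinct points of $\R^n$ is simply connected.

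Let $a^\vee$ be the reflection of $a$ in $x_1$. Tubes bent through a half turn in the $(x_1,s)$-plane give $\ev$ and $\coev$, and the zig-zag identities hold by straightening. Each of the two duals of a morphism $f$ is an arrangement of one cube and two bent tubes. Turning the cube through $\pi$, in one direction or the other, straightens the tubes. So both duals are the pullback of $f$ by $(x_1,s)\mapsto(-x_1,-s)$. A tube labelled $a\otimes b$ gives the same field as parallel tubes labelled $a$ and $b$. Hence the monoidal constraints of both dual functors straighten to the identity of $(a\otimes b)^\vee=b^\vee\otimes a^\vee$, and the category is pivotal. For $n\geq2$ the two curls have isotopic framed cores, so it is ribbon.

Finally let $a_\sigma$ be a homotopy of weakly transversal objects. Shrinking it, we may assume that it is supported in $I^n$. Its trace $(x',s)\mapsto a_{\gamma(s)}(x')$, where $\gamma$ rises from $0$ to $1$, is a morphism. Its composites with its reflection have the same form, but with $\gamma$ a loop in $[0,1]$. Contracting the loop shows that the trace is unitary. Countability now follows from (\ref{hom}) and the countability of $\T_X$.
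\end{proof}

\begin{remark}
For $n\geq3$ the axioms give $\theta^2=1$. They do not give $\theta=1$, and the assertion in \cite[Theorem 4.3]{W} that the balancing is trivial must be weakened accordingly. Take $X=S^n$ with one stratum, and $a$ of degree one. Then $\theta_a\in\pi_1(\Omega^nS^n,a)\cong\pi_{n+1}(S^n)$ is the image of a full rotation under the $J$-homomorphism, which is non-zero.
\end{remark}

\begin{remark}\label{necessary}
The converse of Theorem \ref{structure} is false for the unmodified categories. The endomorphisms of the unit in $\Psi_{n,n+1}(X)$ form the transversal homotopy monoid $\psi_{n+1}(X)$, in which every invertible element is unitary \cite[Remark 3.3]{W}. This excludes, for example, matrices of algebraic numbers with the conjugate transpose, because of the scalar $2$.
\end{remark}

\section{Attaching strata}\label{attach}

From now on $\chi:[0,\infty)\to[0,1]$ is a fixed smooth function which is $0$ on $[0,\frac12]$, less than $1$ on $[0,1)$, and $1$ on $[1,\infty)$.

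\subsection{Cones and cusps}

Let $Y$ be a Whitney stratified open subset of a Euclidean space $V$. We use two kinds of attaching map $g:\R^k-0\to Y$, and write $z$ for a point of $\R^k$.
\begin{description}
\item[Cones.] Here $k\geq1$ and $z=x$. Given a transversal map $h:S^{k-1}\to Y$, put $g(x)=h(x/|x|)$.
\item[Cusps.] Here $k=m+1$ and $z=(x,\tau)\in\R^m\times\R$. A \emph{relation} is a pair of transversal maps $u_\pm:\R^m\to Y$, both equal to some $h(x/|x|)$ for $|x|\geq\frac12$, such that $u_+$ meets a stratum of codimension $m$. Given one, put
$$
g(x,\tau)=u_\pm(x/\tau^2)\ \text{ for }\pm\tau>0,\qquad g(x,0)=h(x/|x|).
$$
This is smooth, since it equals $h(x/|x|)$ whenever $|x|\geq\tau^2/2$.
\end{description}
In both cases the image of $g$ is compact. Choose $\epsilon>0$ so that for all $w\in V$ with $|w|\leq\epsilon$ the translates $h+w$ and $u_\pm+w$ have image in $Y$ and retain the above properties.

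Take countably many attaching maps $g_j$ with the same $k$, and points $c_j\in\R^k$ at mutual distance at least $3$. Set
\begin{gather*}
P=(\R^k\times\R)-\bigcup_j\{c_j\}\times[0,\infty),\\
H_j=\{(w,z,t)\in V\times\R^k\times\R : |w|<\epsilon_j,\ |z|<1,\ t>0\},
\end{gather*}
and let $D_j\subset H_j$ be the locus $z=0$. Define $Y'$ by gluing each $H_j$ to $Y\times P$ along the open embedding
$$
H_j-D_j\to Y\times P:\quad(w,z,t)\mapsto(g_j(z)+w,\ c_j+z,\ t).
$$
The strata of $Y'$ are the $D_j$, which have codimension $k$, and the products $S\times P$ for strata $S$ of $Y$.

Write $p:Y\times P\to Y$ for the projection. A map $f$ to $Y\times P$ is transversal if and only if $pf$ is. Moving $t$ to $-1$ shows that $P$ contracts smoothly onto a point $o$ at that level. We identify $Y$ with $Y\times\{o\}$.

\begin{lemma}\label{estimate}
The space $Y'$ is a Whitney stratified manifold, diffeomorphic to an open subset of $V\times\R^{k+1}$. For each $j$ there is a constant $C$ such that every conormal covector $\eta$ at a point $(w,z,t)$ of $H_j-D_j$ has components satisfying
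\begin{equation}\label{est}
\eta_t=0,\qquad|\eta_w|+|\eta_\tau|\leq C\,|z|\,|\eta_x|.
\end{equation}
For a cone, terms involving $\tau$ are omitted here and in the proof.
\end{lemma}
\begin{proof}
Let $\psi(z,t)=(1-\chi(2|z|))(1-\chi(|z|/t))$ for $t>0$, and $\psi=0$ for $t\leq0$. This is smooth away from the origin and is $1$ near $\{0\}\times(0,\infty)$. Map $Y\times P$ to $V\times\R^{k+1}$ by
$$
(y,c_j+z,t)\mapsto(y-\psi(z,t)g_j(z),\ c_j+z,\ t)
$$
for $0<|z|<1$, and by the inclusion elsewhere. On $H_j$ the first component is $w+(1-\psi)g_j$, which equals $w$ near $D_j$. So the map extends to a local diffeomorphism on $Y'$. It is a translation on each fibre over $\R^{k+1}$, hence injective, hence an open embedding.

In the coordinates of $H_j$ the conormal covectors are $\eta=\xi\circ(dg_j+dw)$, where $\xi$ is conormal to a stratum of $Y$. Take $|\xi|=1$ and put $r=\max(|x|,\tau^2)\leq|z|$. By compactness and condition A, $|\xi\circ dh|$ is bounded below on the unit sphere and $|\xi\circ du_\pm|$ is bounded below on the unit ball, uniformly for $|w|\leq\epsilon_j$. Differentiate $h(x/|x|)$ where $|x|\geq\tau^2$, and $u_\pm(x/\tau^2)$ where $|x|\leq\tau^2$. This gives
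$$
|\eta_x|\geq c/r,\qquad|\eta_\tau|\leq c'|\tau|/r,\qquad|\eta_w|=1
$$
for positive constants $c$ and $c'$, and (\ref{est}) follows.

The stratification is locally finite because $p(H_j-D_j)$ has compact closure in $Y$. Condition B is clear on $Y\times P$. To check it along $D_j$, note that $g_j(\lambda^2x,\lambda\tau)=g_j(x,\tau)$ for $\lambda>0$, so that $2\eta_x(x)+\eta_\tau\tau=0$. If $v$ is the vector from a point of $D_j$ to $(w,z,t)$ then
$$
|\eta(v)|=\left|\eta_w(v_w)+\tfrac12\eta_\tau\tau\right|\leq C\,|z|\,|\eta|\,|v|.
$$
Hence the angle between the secant and the tangent plane tends to $0$ with $z$.
\end{proof}

\subsection{Imposing relations}

Suppose that $Y=Y_{\leq m}$, and that $Y'$ is obtained by attaching cusps for a countable set of relations. Let $D^m$ be the closed unit ball. Transversal maps $f_\pm:M\to Y$ from an $m$-manifold \emph{differ by a move} if, for one of these relations and some embedding $e:D^m\to M$, we have $f_\pm e=u_\pm|_{D^m}$ and $f_+=f_-$ outside the image of $e$.

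\begin{theorem}\label{relations}
\begin{enumerate}
\item Let $\dim M\leq m$. A weakly transversal map $M\to Y'$ with values in $Y$ outside a compact set is homotopic, through weakly transversal maps, to a transversal map to $Y$.
\item Let $\dim M=m$. Two transversal maps $M\to Y$ are homotopic through weakly transversal maps to $Y'$ if and only if they are joined by finitely many moves and homotopies through transversal maps to $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), perturb the map off the $D_j$, which have codimension $m+1$, and then contract $P$.

For (2) we first compute $\Lambda(Y')$ along $D_j$. By (\ref{est}) it lies in the $m$-dimensional space spanned by the components of $dx$. For each $w$ there is a point $x_w$ which $u_++w$ maps to a stratum of codimension $m$. For small $\tau>0$ the points $(w,\tau^2x_w,\tau,t)$ therefore lie in a stratum of codimension $m$, and its conormal $m$-planes accumulate as $\tau\to0$. So along $D_j$ the set $\Lambda(Y')$ consists of \emph{all} non-zero combinations of the components of $dx$. This has two consequences.
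\begin{enumerate}
\item[(a)] If $F:M\to Y'$ is weakly transversal and $F(q)\in D_j$ then $x\circ F$ is a chart near $q$.
\item[(b)] By (\ref{est}), a graph $x\mapsto(w(x),x,\tau(x),t(x))$ in $H_j$ is weakly transversal wherever $C|z|\max(|dw|,|d\tau|)<1$.
\end{enumerate}

Suppose that $f_\pm$ differ by a move, and use $e$ as a chart. For $|\tau|\leq\frac12$ define $F_\tau(x)=(0,x,\tau,1)\in H_j$ on $|x|\leq\frac14$. Extend this by a map to $Y\times P$ as follows. The first component is $h(x/|x|)$ on the rest of the ball and $f_\pm$ outside it. The second moves to $o$ across the annulus, using the contraction of $P$. By (b) each $F_\tau$ is weakly transversal. The maps $F_{\pm1/2}$ miss $D_j$, and on the ball $pF_{\pm1/2}(x)=u_\pm(4x)$. Contracting $P$ and rescaling deforms them to $f_\pm$.

Conversely, let $F_\sigma$ be a homotopy through weakly transversal maps with ends in $Y$. After a small perturbation the total map is transversal to the $D_j$, and so meets them in finitely many points. Thus, except at finitely many times, $pF_\sigma$ is defined and transversal. We must show that its class modulo moves and homotopies is the same on the two sides of an exceptional time $\sigma_0$. We work with $\sigma$ close to $\sigma_0$, and make the following changes near each point $q$ with $F_{\sigma_0}(q)\in D_j$.

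By (a) and isotopy extension we may assume that $x\circ F_\sigma$ is a chart near $q$ which is independent of $\sigma$. In it $F_\sigma$ is a graph with components $w(x,\sigma)$, $\tau(x,\sigma)$ and $t(x,\sigma)$. Put $w_\sigma=w(0,\sigma)$ and $\tau_\sigma=\tau(0,\sigma)$. Then $\tau_\sigma$ vanishes only at $\sigma_0$.

First pre-compose $w$ and $\tau$ with $x\mapsto(1-\lambda+\lambda\chi(|x|/\delta))x$ for $0\leq\lambda\leq1$. The derivatives of these maps are bounded independently of $\delta$, whereas $|z|=O(\delta)$ when $|x|\leq\delta$ and $|\sigma-\sigma_0|\leq\delta$. So by (b) this deformation preserves weak transversality if $\delta$ is small. Afterwards $w=w_\sigma$ and $\tau=\tau_\sigma$ on $|x|\leq\delta/2$.

Now restrict to $\sigma$ with $\tau_\sigma^2\leq\delta/4$, and multiply $w$ by $1-\lambda+\lambda\chi(2|x|/\delta)$. On each sphere of radius between $\delta/4$ and $\delta/2$ the map $pF_\sigma$ is a translate of $h$. Inside these spheres it is a translate of $g_j(-,\tau_\sigma)$. So it remains transversal. Neither deformation creates an intersection with $D_j$ for $\sigma\neq\sigma_0$.

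We have arranged that $pF_\sigma=g_j(-,\tau_\sigma)$ on the ball $|x|\leq\delta/4$. Outside these balls, one for each $q$, $pF_\sigma$ is a smooth family of transversal maps even at $\sigma_0$. Fill each ball with one of the two maps $u_\pm(4x/\delta)$. Each choice of signs gives a homotopy through transversal maps to $Y$, and different choices differ by moves. For $\sigma\neq\sigma_0$, rescaling deforms $pF_\sigma$ to the filling given by the signs of the $\tau_\sigma$. Hence the class is the same on both sides of $\sigma_0$.
\end{proof}

\section{Realising systems of fields}\label{fields}

Fix a system of fields $\F$ of any dimension $m\geq1$. We will attach cones for its morphisms and cusps for its relations.

\subsection{Normal maps}

A \emph{family} of maps is a map defined on an open subset of a product $M\times B$, where $B$ is a manifold of parameters. For families the words `transversal' and `submersion' refer to the $M$-directions. We define inductively stratified manifolds $X_0\subset\cdots\subset X_m$, a class of \emph{normal} maps and families of maps to $X_k$, and a field $E(f)\in\F(M)$ for each normal $f:M\to X_k$ with $\dim M\leq m$.

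The manifold $X_0$ is a point or a disjoint union of open intervals in $\R$. Each component is a stratum, labelled by a field on the point. Every family is normal, and $E(f)$ is the pullback of the labels.

For $k\geq1$ either $X_k=X_{k-1}$, or $X_k$ is obtained by attaching cones along normal maps $h_j:S^{k-1}\to X_{k-1}$. Each new stratum $D_j$ is labelled by a field $\phi_j$ on $\R^k$ which is the radial pullback of $E(h_j)$ on $|z|>\frac14$. For $0<r<1$ let $Z_r\subset X_k$ be the closed set of points lying over some $(c_j+z,t)$ with $|z|\leq r$ and $t\geq0$. A family $f$ is \emph{$r$-straight} at $q$ if either $f(q)\notin Z_r$, or near $q$ it maps to some $H_j$ with $w\circ f=0$ and $z\circ f$ a submersion. It is \emph{normal} at $q$ if it is $\frac12$-straight there and, unless $f(q)$ lies in some $D_j$, $pf$ is normal there. For normal $f$ we put
$$
E(f)=\begin{cases}
(z\circ f)^*\phi_j&\text{where }f\in H_j\text{ and }|z\circ f|<\frac12,\\
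E(pf)&\text{where }f\notin Z_{1/4}.
\end{cases}
$$
These open sets cover $M$. The formulae agree on the overlap, since there $pf$ is the composite of $h_j(z/|z|)$ with the submersion $z\circ f$.

The following facts are immediate by induction. Normality holds on an open set of points and implies transversality. It is preserved by pre-composing with submersions, by reparametrising a family, and by regarding parameters as $M$-directions. Normal maps form a sheaf and $E$ is a map of sheaves. The inclusions $X_{k-1}\subset X_k$ preserve normality and $E$. Finally, $E$ takes a homotopy which is a normal family to a homotopy of fields.

\begin{lemma}\label{normalise}
Suppose given finitely many transversal families $f$ of maps to $X_k$, each with a compact subset $L$ of its domain. There is a smooth family of maps $\Phi_\lambda:U\to X_k$, $\lambda\in[0,1]$, where $U$ is a neighbourhood of the sets $f(L)$ and $\Phi_0$ is the inclusion, such that at each point of each $L$
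\begin{enumerate}
\item $\Phi_\lambda f$ is transversal for all $\lambda$, and $\Phi_1f$ is normal;
\item if $f$ is normal then so is $\Phi_\lambda f$, as a family with the extra parameter $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. The deformation is the concatenation of three stages, and we rename the result $f$ after each.

First multiply the coordinate $w$ on each $H_j$ by $\nu=1-\lambda+\lambda\chi(|z|/\delta)$, and use the identity outside $Z_\delta$. For small $\delta$ the set $f(L)\cap Z_\delta$ lies in the $H_j$, so this is defined near $f(L)$. Moreover at the corresponding points of $L$ the map $z\circ f$ is a submersion whose derivative has a bounded right inverse. Transversality to $D_j$ is unaffected. Away from $D_j$ the projection to $X_{k-1}$ becomes $h_j(z/|z|)+\nu w$. Given a unit conormal covector $\xi$ at this point, there is a unit vector $v\perp z$ with $|\xi(dh_j(v))|$ bounded below. The function $\nu$ has zero derivative along a bounded lift of $v$ to $M$. So $\xi$ applied to the derivative along this lift has size at least $c/|z|-c'$, for positive constants independent of $\delta$. Hence transversality is preserved when $\delta$ is small. Nothing changes near a point at which $f$ is normal, and afterwards $f$ is $\delta/4$-straight on $L$.

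Next use the flow of the radial vector field $(1-\chi(|z|))\,z\cdot\partial_z$ about each $c_j$. It acts on $X_{k-1}\times P$ through the second factor. It preserves $w$, because $h_j(z/|z|)$ is constant on rays, so it extends smoothly over the $D_j$. It preserves $p$ and the strata and expands each $Z_r$, and therefore preserves transversality and normality. After a sufficiently long time $f$ is $0.9$-straight on $L$.

Lastly apply the inductive hypothesis to the finitely many $h_j$ for which $f(L)$ meets $H_j$, and to $pf$ on the compact set of points of $L$ not mapped into any $H_j\cap\{|z|<0.6\}$. Call the result $\Phi'_\lambda$. Choose a function $\mu$ with values in $[0,1]$ which is $1$ outside $Z_{0.8}$, and which on $Z_{0.9}\cap\{t>0\}$ is a smooth function of $|z|$ vanishing for $|z|\leq0.7$. It is smooth near $f(L)$, since $f(L)$ misses $Z_{0.9}\cap\{t=0\}$. Apply $\Phi'_{\lambda\mu}$ to the first factor of $X_{k-1}\times P$, and the identity on each $H_j\cap\{|z|<0.7\}$.

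Outside $Z_{0.8}$ the required properties hold by induction. On $H_j\cap\{|z|<0.7\}$ the family $f$ is already normal and is unchanged. In between, the projection to $X_{k-1}$ is the composite of the submersion $z\circ f$ with
$$
z\mapsto\Phi'_{\lambda\mu(|z|)}h_j(z/|z|).
$$
This is a normal family, because $\Phi'_\lambda h_j$ is one by (2).
\end{proof}

\begin{corollary}\label{normal}
Consider transversal maps to $X_k$, either from a sphere, or from $\R^l$ with a given normal boundary $b$. Every such map is homotopic through transversal maps to a normal one. Two normal maps which are homotopic through transversal maps are joined by a homotopy which is a normal family.
\end{corollary}
\begin{proof}
On a sphere take $\Phi_1f$. On $\R^l$ apply the lemma to $b$ and to $f$ on a large ball, and take $z\mapsto\Phi_{\lambda(|z|)}f(z)$. Here $\lambda$ is $1$ on that ball and $0$ near infinity. Where $\lambda$ varies this map is normal, because $\Phi_\lambda b$ is a normal family. Scaling $\lambda$ to zero gives the homotopy.

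For the second claim apply the same construction to a homotopy together with its two ends. The homotopy becomes a normal family. By Lemma \ref{normalise}(2), its new ends are joined to the old ones by normal families.
\end{proof}

\subsection{The realisation theorem}

The next theorem gives a span $\T_X\leftarrow\N\to\F$. Both legs are essentially surjective on morphisms of each dimension with given boundary, and they identify the same top morphisms. In this sense every countable $m$-category with duals is equivalent to that of a Whitney stratified manifold; compare the use of spans in \cite{SW}.

\begin{theorem}\label{realise}
Let $\F$ be a countable $n$-tuply monoidal system of fields of dimension $m$, where $0\leq n\leq m$. There are a Whitney stratified manifold $X$, a subsheaf $\N\subset\T_X$ and a map of sheaves $E:\N\to\F$ such that, for $0\leq k\leq m$ and $b\in\N(S^{k-1})$,
\begin{enumerate}
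\item every class in $\T_X[b]$ contains an element of $\N(\R^k)$;
\item every class in $\F[Eb]$ contains $Ef$ for some $f\in\N(\R^k)$ with boundary $b$;
\item if $k=m$ and $f,f'\in\N(\R^m)$ have boundary $b$, then $f\sim f'$ in $\T_X$ if and only if $Ef\sim Ef'$.
\end{enumerate}
The manifold $X$ is open in a Euclidean space of dimension $(n+1)+(n+2)+\cdots+(m+2)$, and its non-open strata have codimension between $n$ and $m+1$.
\end{theorem}
\begin{proof}
\emph{Generators.} If $n=0$ let $X_0$ have one interval for each class of fields on the point. Otherwise let $X_0=\cdots=X_{n-1}$ be a point, which is the basepoint. For each remaining $k\leq m$, use Corollary \ref{normal} to choose a countable set $A_k$ of normal maps $S^{k-1}\to X_{k-1}$ meeting every homotopy class of transversal maps. For each $h\in A_k$ and each class in $\F[Eh]$ attach a cone along $h$. Label it by a representative which is radially pulled back on $|z|>\frac14$; one exists by isotopy. Put $Y=X_m$, and let $\N$ be the sheaf of normal maps to $Y$.

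Each label $\phi_j$ is $Ef_j$ for a normal map $f_j$ which has boundary $h_j$ and meets $D_j$. Indeed, put $f_j(z)=(0,z,1)\in H_j$ for $|z|\leq\frac34$. Further out keep the first component equal to $h_j(z/|z|)$, lower $t$ to $-1$, and then move to $o$.

\emph{Change of boundary.} A normal $b:S^{k-1}\to Y$ misses the strata of codimension at least $k$, so it can be deformed through transversal maps into $X_{k-1}$. By Corollary \ref{normal} it is joined by a normal family to some $h\in A_k$, or to the constant map if $k<n$. Regard this family as a normal map on an annulus, and glue it around maps with boundary $b$. Likewise glue its image under $E$ around fields with boundary $Eb$. These operations commute with $E$, and are well defined on classes by \S\ref{sof}. They are bijections on classes, since the family followed by its reverse contracts through normal families. So in proving (2) and (3) we may assume that $b=h$. For $k\geq n$ the maps $f_j$, or the choice of $X_0$, now give (2). For $k<n$ it is given by the constant map.

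\emph{Relations.} Let $b\in\N(S^{m-1})$. By Corollary \ref{normal} and (F1), evaluating normal representatives gives a well-defined map
$$
E_b:\T_Y[b]\to\F[Eb].
$$
For each $b\in A_m$ consider the pairs of classes in $\T_Y[b]$ which have the same image, and of which the second contains one of the maps $f_j$. There are countably many. Represent each pair by normal maps $u_-$ and $u_+$, with $u_+$ a rescaling of $f_j$, so that both are radial on $|x|\geq\frac12$. These are relations. Let $X=Y'$ be the result of attaching their cusps.

The dimension and codimensions are as stated, by Lemma \ref{estimate}. Property (1) follows from Theorem \ref{relations}(1) and Corollary \ref{normal}. If $b\in A_m$ and $Ef\sim Ef'$, then $f$ and $f'$ are joined by homotopies and moves to the same $f_j$. So $f\sim f'$ in $\T_X$ by Theorem \ref{relations}(2).

By the same theorem, it remains to show that a move does not change $E_b$. Let $f_\pm$ differ by a move along $e:D^m\to\R^m$, for a relation $u_\pm$ with boundary $h$. Apply Lemma \ref{normalise} simultaneously to $b$, to $h$, and to $f_+$ and $f_-$ on a large ball. Choose $\lambda:\R^m\to[0,1]$ as follows. On $e(D^m)$ it is a function of $|x|$ which is $0$ for $|x|\leq\frac34$ and $1$ near the boundary. It is $1$ on the rest of the large ball, and beyond that it falls radially to $0$.

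Since $\Phi_\lambda h$ and $\Phi_\lambda b$ are normal families, the maps $q\mapsto\Phi_{\lambda(q)}f_\pm(q)$ are normal representatives of the classes of $f_\pm$. They agree outside $e(\{|x|\leq\frac12\})$, and on $e(\{|x|<\frac34\})$ they are $u_\pm$. As $Eu_-\sim Eu_+$, their images under $E$ are equivalent by (F2).
\end{proof}

\section{The converse of the structure theorem}\label{converse}

Again let $m=n+1$. Let $\C$ be a countable $n$-tuply monoidal category with duals. Replacing it by an equivalent one, we may assume that it has countably many objects and, for $n\geq1$, is strict monoidal. Following \cite[\S2]{MW} we make its string diagrams into a system of fields $\F_\C$.

In dimensions below $n$ there is only the empty field. A field on an $n$-manifold $M$ is a closed discrete set of points $q$, each labelled by an object and framed by an isomorphism $T_qM\to\R^n$. A finite configuration $a$ in the interior of $I^n$ is \emph{standard} if it lies on the $x_1$-axis and its framings are diagonal, with all entries after the first positive. The sign of a point is that of the first entry. The \emph{value} $\val{a}$ is the tensor product of the labels in order, dualised at the negative points. For each sequence of signs we fix one \emph{preferred} choice of standard positions and framings.

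A field on an $m$-manifold consists of a closed discrete set of \emph{vertices}, and a normally framed $1$-dimensional submanifold which is closed in their complement. Its components, the \emph{strands}, are labelled by objects. Each vertex has a germ of a chart $(x',s)$ centred on it, preferred configurations $a$ and $b$, and a label $\val{a}\to\val{b}$. Near the vertex the strands are the pullbacks along $x'/|s|$ of $a$ for $s<0$ and of $b$ for $s>0$. When $n=0$ we require, in both dimensions, that every point other than a vertex is labelled by an object. Fields pull back along submersions by taking pre-images, and form a sheaf.

A \emph{diagram} is a field on $\R^m$ which represents a morphism between standard configurations $a$ and $b$, as in \S\ref{cats}. The following lemma is proved in Appendix \ref{diagrams}.

\begin{lemma}\label{calculus}
Each diagram $\Gamma$ has a value $\val{\Gamma}:\val{a}\to\val{b}$ with the following properties.
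\begin{enumerate}
\item Homotopic diagrams have the same value.
\item Values respect composition, $\dagger$, and the monoidal, pivotal and braided structures. Every morphism $\val{a}\to\val{b}$ is a value.
\item The value is unchanged if, inside an embedded copy of $I^m$, one diagram supported in $I^m$ is replaced by another with the same source, target and value.
\end{enumerate}
\end{lemma}

Let $\sim$ be generated by homotopies and, in dimension $m$, by the replacements in (3). Then (F1) and (F2) hold. Every object of $\Psi_{n,n+1}(\F_\C)$ is isotopic, and so unitarily isomorphic, to a standard one. On the full subcategory of standard objects the value is a well-defined full functor by the lemma. It is faithful because the whole of $I^m$ can be replaced, and it is surjective on objects. Therefore
\begin{equation}\label{FC}
\Psi_{n,n+1}(\F_\C)\simeq\C.
\end{equation}
The system $\F_\C$ is $n$-tuply monoidal, and it is countable. This is clear in dimensions up to $n$. In dimension $m$ it follows from (\ref{hom}) and (\ref{FC}), because a diffeomorphism of $S^n$ carries any field to one of the form $\beta_{a,b}$.

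\begin{theorem}\label{main}
Let $n\geq0$. For every based Whitney stratified manifold $X$, $\bPsi_{n,n+1}(X)$ is a countable $n$-tuply monoidal category with duals. Conversely, every countable $n$-tuply monoidal category with duals is equivalent to $\bPsi_{n,n+1}(X)$ for some $X$. One can take $X$ to be an open subset of $\R^{3n+6}$ whose strata have codimensions $0$, $n$, $n+1$ and $n+2$. (No basepoint is needed when $n=0$.)
\end{theorem}
\begin{proof}
The first statement is in Theorem \ref{structure}. For the converse apply Theorem \ref{realise} to $\F_\C$. The dimension of $X$ is $(n+1)+(n+2)+(n+3)$.

Let $\mathbf{N}\subset\bPsi_{n,n+1}(X)$ be the full subcategory of normal objects. By Theorem \ref{realise}(1) and Theorem \ref{structure}, every object is unitarily isomorphic to one in $\mathbf{N}$. By (\ref{hom}) and Theorem \ref{realise}(1), every morphism of $\mathbf{N}$ has a normal representative.

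All of the structure in Theorem \ref{structure} is defined by pulling back fields along submersions and gluing them. So $\mathbf{N}$ is closed under it, and $E$ commutes with it. By (\ref{hom}) and parts (2) and (3) of Theorem \ref{realise} for $k=m$, $E$ defines a fully faithful functor $\mathbf{N}\to\Psi_{n,n+1}(\F_\C)$. By part (2) for $k=n$, every configuration is isotopic, and so unitarily isomorphic, to one in its image. Hence
$$
\bPsi_{n,n+1}(X)\simeq\mathbf{N}\simeq\Psi_{n,n+1}(\F_\C)\simeq\C.\qedhere
$$
\end{proof}

In particular the category of matrices in Remark \ref{necessary} arises for every $n$. The theorem also has a consequence for the original categories.

\begin{corollary}
Every countable $n$-tuply monoidal category with duals is equivalent to the quotient of some $\Psi_{n,n+1}(X)$ by a congruence on morphisms. Hence every identity between the operations of Theorem \ref{structure} which holds in all the $\Psi_{n,n+1}(X)$ follows from the axioms in \S\ref{prelim}.
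\end{corollary}
\begin{proof}
The functor $\Psi_{n,n+1}(X)\to\bPsi_{n,n+1}(X)$ preserves the structure, is full, and is surjective up to unitary isomorphism. For the second claim, an identity which fails in some category with duals fails in a countable subcategory.
\end{proof}

The inclusion of an open subset, with the induced stratification, preserves weak transversality and so induces a functor. These functors are as general as possible.

\begin{corollary}
Let $G:\C\to\D$ be a functor of countable $n$-tuply monoidal categories with duals. There are realisations $X_\C$ and $X_\D$ as in Theorem \ref{main} such that $X_\C$ is open in $X_\D$ and the inclusion induces $G$, up to the equivalences of that theorem.
\end{corollary}
\begin{proof}
Relabelling by $G$ gives a map $\F_\C\to\F_\D$. It is compatible with values, and so preserves $\sim$. The construction in \S\ref{attach} works equally well with an open half-space in place of $\R^k$ in the definition of $P$. Build $X_\C$ in this way.

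The proof of Theorem \ref{realise} is unaffected by adding further labelled cones, or further relations between normal maps with equivalent images under $E$. So at each stage in building $X_\D$ we may first attach the strata of $X_\C$, relabelled, and then put the remaining centres $c_j$ far outside the half-space. Then $X_\C$ is open in $X_\D$. The inclusion preserves normal maps, and commutes with $E$ up to relabelling.
\end{proof}

\appendix
\section{String diagrams}\label{diagrams}

We deduce Lemma \ref{calculus} from the usual graphical calculus. Replace each vertex by a small cube $\delta I^m$ in its chart, called a \emph{coupon}. The strands meet its bottom and top faces in rescaled copies of $a$ and $b$. If the chart reverses orientation, compose it with $s\mapsto-s$ and replace the label by its dagger. The result is a framed graph with oriented coupons. Its isotopy class is independent of $\delta$ and is unchanged by a homotopy of diagrams. So for (1) we need an isotopy-invariant value for such graphs.

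For $n=0$ compose the labels in order. For $n=1,2$ cut the graph into coupons, cups, caps and crossings, and take the corresponding composite in $\C$. In a pivotal category this composite is invariant under planar isotopies which keep the coupons horizontal \cite[Chapter 2]{TV}. A general planar isotopy differs from one of these by full turns of coupons, and these have no effect because the two dual functors agree as monoidal functors. In a ribbon category the composite is invariant under isotopies of ribbon graphs in three dimensions, by the theorem of Reshetikhin and Turaev \cite[Theorem I.2.5]{Tu}.

For $n\geq3$ we stabilise graphs from $\R^2\times\R$ to $\R^n\times\R$. Every graph is isotopic to a stabilisation. To see this, move the coupons into position, move the strands by general position, and adjust the framings using the surjection $\pi_1SO(2)\to\pi_1SO(n)$.

Suppose that two graphs have isotopic stabilisations. The space of positions of the coupons in dimension $3$ is connected, and its fundamental group surjects onto that in dimension $m$. So after moving one graph in three dimensions we may assume that the isotopy fixes the coupons. It then matches up the strands. In three dimensions each strand can be moved onto its partner by isotopies and crossing changes, after which the framings differ by some number of twists.

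This number is even. Indeed the framing and the tangent of a strand define a path with fixed ends, or a loop, in $GL_m(\R)$. Its homotopy class is preserved by the isotopies and crossing changes, and is changed by an odd number of twists. Since $\C$ is symmetric and $\theta^2=1$, the two graphs have the same value. This defines the value for $n\geq3$, and proves (1).

By construction values respect composition, tensor products, cups, caps and crossings. Compatibility with $\dagger$ need only be checked on the elementary pieces. It holds for coupons by our convention on orientations, for cups and caps by the definition of the second duality, and for crossings because the braiding is unitary. The two comparison isomorphisms between $\val{a^\vee}$ and $\val{a}^\vee$ are the values of an identity coupon with its strands bent round to the left and to the right. These graphs are isotopic, so the value is pivotal. A single vertex, joined to $a$ and $b$ by parallel planar strands, has its label as value. This proves (2).

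For (3), suppose first that the embedding preserves orientation. Regard the embedded cube as a coupon, labelled by the value of its contents. An ambient isotopy makes the resulting graph a composite of elementary pieces, and carries the contents along. By (1) and (2) the value of the whole depends only on that label. If the embedding reverses orientation, compose it with $s\mapsto-s$ and use compatibility with $\dagger$.

\end{document}
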